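# A short, self-contained proof of the Molnár–Pitrik–Virosztek theorem on divergence preservers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnár, Pitrik and Virosztek proved that, under growth conditions on the generator, a bijection of the positive definite cone that preserves a Bregman divergence is a unitary or antiunitary conjugation. Their proof rests on the classification of the (a priori nonlinear) order automorphisms of the cone. We give a short proof that needs no outside structure theorem. One subtraction shows that the map is affine, and one evaluation along a ray shows that it is a conjugation. The same argument covers Umegaki's relative entropy, which previously needed a separate proof. We also give a self-contained proof of their theorem on Jensen divergences, and we determine the Bregman preservers for every non-affine differentiable generator.

## 1. Introduction

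Let $\mathbb H_n$ be the real space of Hermitian $n\times n$ matrices, with inner product $\langle X,Y\rangle=\operatorname{Tr}XY$. Let $\mathbb P_n$ be the cone of positive definite matrices and $\overline{\mathbb P}_n$ its closure. Let $\mathcal R$ be the set of rank-one orthogonal projections; it spans $\mathbb H_n$.

For a differentiable $f:(0,\infty)\to\mathbb R$, put $F(A)=\operatorname{Tr}f(A)$. Fix $\lambda\in(0,1)$ and put $\mu=1-\lambda$. The Bregman and Jensen divergences on $\mathbb P_n$ are
$$
\begin{aligned}
H_f(A,B)&=F(A)-F(B)-\langle f'(B),A-B\rangle,\\
J_{f,\lambda}(A,B)&=\lambda F(A)+\mu F(B)-F(\lambda A+\mu B).
\end{aligned}
$$
A map $\phi$ *preserves* a divergence $d$ if $d(\phi(A),\phi(B))=d(A,B)$ for all $A,B$.

A *congruence* is a map $A\mapsto TA^\sigma T^*$, where $T$ is an invertible matrix and $\sigma$ is either the identity or entrywise complex conjugation. Congruences form a group. A congruence is *standard* if $T$ is unitary. The standard maps are exactly the maps $A\mapsto UAU^*$ with $U$ unitary or antiunitary, and they preserve both divergences.

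### Known results

Molnár, Pitrik and Virosztek [8] proved that a bijection of $\mathbb P_n$ is standard if it preserves any one of the following.

* **(A)** $H_f$, where $f$ is convex and $f'$ is bounded below and unbounded above. This is their main theorem [8, Theorem 3].
* **(B)** $H_f$ for $f(t)=t\log t-t$, Umegaki's relative entropy [8, Theorem 4].
* **(C)** $J_{f,\lambda}$, where $f$ is strictly convex, $f(0+)$ is finite and $f'$ is unbounded above [8, Theorem 5].

In (B) and (C) they assume only surjectivity. Each of their proofs has three stages:

1. An order relation is characterized in terms of the divergence.
2. Molnár's classification of the order automorphisms of $\mathbb P_n$ [5] or of $\mathbb H_n$ [4] is invoked.
3. An asymptotic argument, different in each case, excludes the non-standard automorphisms.

These are the simplest proofs of (A)–(C) that I know of. Mori and Šemrl [10] later obtained the classification in stage 2 by holomorphic methods. Virosztek [12] proved analogous results for density matrices using Wigner's theorem. Molnár studied preservers of Umegaki's entropy on $C^*$-algebras [6, 7]. For Stein's loss, where $f=-\log$, the surjective preservers are all the congruences, by Molnár and Szokol [9].

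### What is new

The main contribution is the proof in Section 2 of the following statement.

**Theorem 1.** *Let $f:(0,\infty)\to\mathbb R$ be differentiable and not affine, with a finite limit at $0$. Then every surjection $\phi:\mathbb P_n\to\mathbb P_n$ that preserves $H_f$ is standard.*

Theorem 1 contains (A). Indeed, in (A) the increasing function $f'$ is bounded on $(0,1]$, so $f(0+)$ is finite, and $f'$ is not constant. Theorem 1 plainly contains (B) too.

The proof does without the order characterization, the classification of order automorphisms and the analysis at infinity. It uses no trace inequality, and not even the convexity of $f$. Its only ingredient is a classical lemma on *affine* maps, which we prove in full from the spectral theorem.

Section 3 reduces (C) to the same lemma, again without the classification of order automorphisms or Wigner's theorem. Section 4 removes the hypothesis at $0$ from Theorem 1; the resulting classification appears to be new.

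### Credit for ideas

That $H_f(\cdot,B)-H_f(\cdot,C)$ is affine is the familiar three-point identity [2]. It appears in [8], where it is used to detect order. Deducing linearity from a preserved pairing is a standard device, for which I claim no priority. The linear case of Lemma 2 is due to Schneider [11], and our proof normalizes phases as in the usual proofs of Wigner's theorem. In Section 3, the order criterion is that of [8], with a shorter proof. The use of rank-one minorants there follows Busch and Gudder [1] and Molnár [4].

## 2. The main theorem

A map on $\mathbb P_n$ is called *affine* if it is the restriction of an affine map on $\mathbb H_n$.

**Lemma 2.** *Every affine map of $\mathbb P_n$ onto itself is a congruence.*

We first deduce the theorem and then prove the lemma.

### Proof of Theorem 1

*Step 1: $\phi$ is affine.* The equation $H_f(\phi(A),\phi(B))=H_f(A,B)$ can be rearranged as
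$$
F(\phi(A))-F(A)=\langle f'(\phi(B)),\phi(A)\rangle-\langle f'(B),A\rangle+\gamma(B),\tag{1}
$$
where $\gamma(B)$ does not depend on $A$.

Choose $s>0$ with $f'(s)\ne f'(1)$. Given $P\in\mathcal R$, choose $B,C$ with $\phi(B)=I-P+sP$ and $\phi(C)=I$. Subtracting (1) for $C$ from (1) for $B$ gives
$$
\bigl(f'(s)-f'(1)\bigr)\langle P,\phi(A)\rangle=\langle f'(B)-f'(C),A\rangle+\gamma(C)-\gamma(B).
$$
The right side is affine in $A$. Since $\mathcal R$ spans $\mathbb H_n$, the map $\phi$ is affine. By Lemma 2, $\phi(A)=TA^\sigma T^*$.

*Step 2: $T$ is unitary.* Put $f(0)=f(0+)$, so that $F$ is continuous on $\overline{\mathbb P}_n$. By (1), the function $A\mapsto F(TA^\sigma T^*)-F(A)$ is affine on $\mathbb P_n$, and hence on $\overline{\mathbb P}_n$. It vanishes at $0$.

Let $x$ be a unit vector and put $c=\|Tx\|^2>0$. Evaluating this function at $A=t(xx^*)^\sigma$ gives a constant $k$ with
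$$
f(ct)-f(t)=kt\qquad(t\ge0).
$$
Suppose $c\ne1$. Then $g(t)=f(t)-kt/(c-1)$ satisfies $g(ct)=g(t)$, so $g(t)=g(c^mt)$ for all $m\in\mathbb Z$. Letting $c^m\to0$ gives $g(t)=g(0)$. Thus $f$ is affine, a contradiction. Hence $\|Tx\|=1$ for every unit vector $x$, and $T$ is unitary. ∎

### Proof of Lemma 2

Let $L$ be the affine extension to $\mathbb H_n$. Its range contains an open set, so $L$ is invertible and maps $\overline{\mathbb P}_n$ onto itself. It fixes $0$, the only extreme point of this cone, so it is linear. It also permutes the extreme rays of the cone. Hence it sends positive semidefinite matrices of rank one to matrices of the same kind.

*The diagonal.* Let $E_{jk}$ be the matrix units, and write $L(E_{jj})=v_jv_j^*$. The matrix $V$ with columns $v_j$ is invertible, because $VV^*=L(I)$. Composing $L$ with the congruence by $V^{-1}$, we may assume that $L(E_{jj})=E_{jj}$ for all $j$.

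*The other entries.* Let $j\ne k$ and $|z|=1$, and put $Y=L(zE_{jk}+\bar zE_{kj})$. For every $t>0$, the two matrices
$$
tE_{jj}+t^{-1}E_{kk}\pm Y
$$
are positive semidefinite of rank one, being images of such matrices. Their diagonals are nonnegative for all $t$ and both signs, so $Y$ has zero diagonal.

A zero diagonal entry of a positive semidefinite matrix forces its row and column to vanish. Therefore $Y=wE_{jk}+\bar wE_{kj}$, and the rank condition gives $|w|=1$. Thus $L$ acts entrywise:
$$
L(A)_{jj}=A_{jj},\qquad L(A)_{jk}=\ell_{jk}(A_{jk})\quad(j\ne k),
$$
where each $\ell_{jk}$ is a real-linear isometry of $\mathbb C$.

*The phases.* The all-ones matrix is mapped to some $uu^*$ with all $|u_j|=1$. Composing with the congruence by $\operatorname{diag}(u)^{-1}$, which keeps the entrywise form, we may assume that $\ell_{jk}(1)=1$. Then $\ell_{jk}(i)=\varepsilon_{jk}i$ with $\varepsilon_{jk}=\pm1$. Since $L(A)$ is Hermitian, $\varepsilon_{jk}=\varepsilon_{kj}$.

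For distinct $j,k,l$, take a vector $x$ with $x_j=i$ and $x_k=x_l=1$. The matrix $M=L(xx^*)$ has rank one, so $M_{jk}M_{kl}=M_{jl}M_{kk}$. This says that $\varepsilon_{jk}=\varepsilon_{jl}$. Hence all the signs agree, and $L$ is the identity or entrywise conjugation. ∎

This completes the proof of (A) and (B).

## 3. Jensen divergences

**Theorem 3** ([8, Theorem 5]). *Let $f$ be differentiable and strictly convex on $(0,\infty)$, with $f(0+)$ finite and $f'$ unbounded above. Then every surjection $\phi:\mathbb P_n\to\mathbb P_n$ that preserves $J=J_{f,\lambda}$ is standard.*

Put $f(0)=f(0+)$. Then $f$ is strictly convex on $[0,\infty)$, and $J$ is continuous on $\overline{\mathbb P}_n\times\overline{\mathbb P}_n$. We need two textbook facts (see [3]):
$$
F(Y)-F(X)\ge\langle f'(X),Y-X\rangle\qquad(X,Y\in\mathbb P_n),\tag{2}
$$
$$
J(X,Y)=0\iff X=Y\qquad(X,Y\in\overline{\mathbb P}_n).\tag{3}
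$$

For completeness, here is why they hold. In any orthonormal basis, the scalar Jensen inequality gives $f(Y_{jj})\le f(Y)_{jj}$. So $\sum_jf(Y_{jj})\le F(Y)$, with equality only if $Y$ is diagonal. In an eigenbasis of $X$, this and the scalar tangent inequality give (2). In an eigenbasis of $\lambda X+\mu Y$, it gives
$$
F(\lambda X+\mu Y)\le\sum_j\bigl(\lambda f(X_{jj})+\mu f(Y_{jj})\bigr)\le\lambda F(X)+\mu F(Y).
$$
Equality throughout forces $X$ and $Y$ to be diagonal with the same diagonal, which proves (3).

### Proof of Theorem 3

By (3), $\phi$ is injective. Its inverse $\psi$ also preserves $J$.

*Step 1: $\phi$ and $\psi$ preserve order.* It suffices to show, for $B,C\in\mathbb P_n$, that $B\le C$ if and only if $J(A,B)-J(A,C)$ is bounded below as $A$ ranges over $\mathbb P_n$. Up to an additive constant, this difference equals
$$
\Delta(A)=F(\lambda A+\mu C)-F(\lambda A+\mu B).
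$$
Two applications of (2) give
$$
\mu\langle f'(\lambda A+\mu B),C-B\rangle\le\Delta(A)\le\mu\langle f'(\lambda A+\mu C),C-B\rangle.
$$
If $B\le C$, the left side is at least $\mu f'(\delta)\operatorname{Tr}(C-B)$, where $\delta>0$ is the least eigenvalue of $\mu B$.

If $B\not\le C$, choose $P\in\mathcal R$ with $\langle P,C-B\rangle<0$, and fix $m>\|\mu C\|$. For $t\ge m$, define $A\in\mathbb P_n$ by $\lambda A+\mu C=m(I-P)+tP$. The right side is then $\mu f'(t)\langle P,C-B\rangle$ plus a constant, and it tends to $-\infty$ as $t\to\infty$.

*Step 2: extension to $\overline{\mathbb P}_n$.* For $X\ge0$, the matrices $\phi(X+\varepsilon I)$ decrease, as $\varepsilon\downarrow0$, to a limit $\Phi(X)\ge0$. Define $\Psi$ from $\psi$ in the same way. Both maps preserve order and $J$. Passing to the limit in
$$
J(\phi(X+\varepsilon I),Y+\varepsilon I)=J(X+\varepsilon I,\psi(Y+\varepsilon I))
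$$
gives $J(\Phi(X),Y)=J(X,\Psi(Y))$. By (3), $\Phi$ and $\Psi$ are mutually inverse. Also $\Phi$ extends $\phi$, since for $A\in\mathbb P_n$ we have
$$
J(\Phi(A),\phi(A))=\lim_{\varepsilon\downarrow0}J(A+\varepsilon I,A)=0.
$$

*Step 3: matrices of rank one.* The map $\Phi$ fixes the least element $0$. A nonzero $X\ge0$ has rank one exactly when $\{Y:0\le Y\le X\}$ is totally ordered. Indeed, in rank one this set consists of multiples of $X$, while in higher rank it contains two incomparable spectral summands of $X$.

Hence, for $P\in\mathcal R$ and $t>0$, we have $\Phi(tP)=sQ$ with $s>0$ and $Q\in\mathcal R$. The projection $Q$ does not depend on $t$, because the matrices $\Phi(tP)$ are mutually comparable. The quantity
$$
J(tP,0)=\lambda f(t)+\mu f(0)-f(\lambda t)
$$
does not depend on $P$, and its derivative in $t$ is $\lambda(f'(t)-f'(\lambda t))>0$. So $J(sQ,0)=J(tP,0)$ forces $s=t$. The same reasoning applies to $\Psi$. Thus $\Phi$ permutes $\mathcal R$, and $\Phi(tP)=t\Phi(P)$.

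*Step 4: reduction to Lemma 2.* For $A\in\mathbb P_n$, $P\in\mathcal R$ and $t>0$,
$$
tP\le A\iff tA^{-1/2}PA^{-1/2}\le I\iff t\langle P,A^{-1}\rangle\le1.
$$
Since $tP\le A$ is equivalent to $t\Phi(P)\le\phi(A)$, it follows that
$$
\langle\Phi(P),\phi(A)^{-1}\rangle=\langle P,A^{-1}\rangle.
$$
The projections $\Phi(P)$ span $\mathbb H_n$, so the bijection $X\mapsto\phi(X^{-1})^{-1}$ of $\mathbb P_n$ is affine. By Lemma 2, it has the form $X\mapsto SX^\sigma S^*$.

Therefore $\phi(A)=TA^\sigma T^*$ with $T=(S^*)^{-1}$, and $\Phi$ is given by the same formula. Since $\Phi(\mathcal R)=\mathcal R$, the matrix $T$ maps unit vectors to unit vectors, so it is unitary. ∎

## 4. Bregman divergences with an arbitrary generator

Step 1 of the proof of Theorem 1 did not use the limit of $f$ at $0$. One further computation therefore settles the general case. Put
$$
\Gamma_f=\{c>0:\ t\mapsto f(ct)-f(t)\text{ is affine}\}.
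$$

**Theorem 4.** *Let $f:(0,\infty)\to\mathbb R$ be differentiable and not affine.*

1. *If $f(t)=a\log t+bt+d$ for some constants $a,b,d$, then the surjections of $\mathbb P_n$ that preserve $H_f$ are exactly the congruences.*
2. *Otherwise they are exactly the maps $A\mapsto cUAU^*$, with $c\in\Gamma_f$ and $U$ unitary or antiunitary.*

Part 1 recovers the result of [9] on Stein's loss.

*Proof.* The listed maps preserve $H_f$. In case 1 this follows from
$$
H_f(A,B)=a\bigl(\log\det(B^{-1}A)-\operatorname{Tr}(B^{-1}A)+n\bigr).
$$
In case 2 it follows from $H_f(cA,cB)=H_{f(c\,\cdot)}(A,B)$, since adding an affine function to the generator does not change the divergence.

Conversely, let $\phi$ be a surjective preserver. By Step 1 of the proof of Theorem 1, it is a congruence. Using the polar decomposition and composing with standard maps, we may assume that $\phi(A)=DAD$ with $D\in\mathbb P_n$.

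The right side of (1) is then $\langle K,A\rangle+\gamma(B)$, where
$$
K=Df'(DBD)D-f'(B).
$$
The left side of (1) does not depend on $B$, so neither does $K$. Now $f'(DBD)=D^{-1}(f'(B)+K)D^{-1}$ commutes with $DBD$. Multiply this commutation relation by $D$ on both sides, and put $S=D^2$ and $h(t)=tf'(t)$. The result is
$$
h(B)S-Sh(B)=SBK-KBS\qquad(B\in\mathbb P_n).
$$

Suppose that $S$ is not scalar. Choose $P\in\mathcal R$ with $PS\ne SP$, and take $B=I-P+tP$. The left side equals $(h(t)-h(1))(PS-SP)$, and the right side is affine in $t$. So $tf'(t)=a+bt$ for some constants $a,b$, and we are in case 1.

In case 2 we therefore have $\phi(A)=cA$ for some $c>0$. Putting $A=tI$ in (1) shows that $c\in\Gamma_f$. ∎

**Remark.** The factor $c$ can occur even for strictly convex $f$. If $f''(t)=(2+\sin\log t)/t^2$, then $\Gamma_f=\{e^{2\pi m}:m\in\mathbb Z\}$. Also, surjectivity cannot be dropped from any of the theorems: for $f(t)=t^2$, the map $A\mapsto A+I$ preserves both divergences.

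## References

The references are given for attribution; no proof above depends on them.

1. P. Busch and S. P. Gudder, *Effects as functions on projective Hilbert space*, Lett. Math. Phys. 47 (1999), 329–337.
2. G. Chen and M. Teboulle, *Convergence analysis of a proximal-like minimization algorithm using Bregman functions*, SIAM J. Optim. 3 (1993), 538–543.
3. E. Carlen, *Trace inequalities and quantum entropy: an introductory course*, Contemp. Math. 529 (2010), 73–140.
4. L. Molnár, *Order-automorphisms of the set of bounded observables*, J. Math. Phys. 42 (2001), 5904–5909.
5. L. Molnár, *Order automorphisms on positive definite operators and a few applications*, Linear Algebra Appl. 434 (2011), 2158–2169.
6. L. Molnár, *Maps on the positive definite cone of a $C^*$-algebra preserving certain quasi-entropies*, J. Math. Anal. Appl. 447 (2017), 206–221.
7. L. Molnár, *Quantum Rényi relative entropies on density spaces of $C^*$-algebras: their symmetries and their essential difference*, arXiv:1906.10412.
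8. L. Molnár, J. Pitrik and D. Virosztek, *Maps on positive definite matrices preserving Bregman and Jensen divergences*, arXiv:1509.02316. Theorem numbers refer to the September 2015 version.
9. L. Molnár and P. Szokol, *Transformations on positive definite matrices preserving generalized distance measures*, Linear Algebra Appl. 466 (2015), 141–159.
10. M. Mori and P. Šemrl, *Loewner's theorem for maps on operator domains*, arXiv:2006.04488.
11. H. Schneider, *Positive operators and an inertia theorem*, Numer. Math. 7 (1965), 11–17.
12. D. Virosztek, *Maps on quantum states preserving Bregman and Jensen divergences*, Lett. Math. Phys. 106 (2016), 1217–1234.
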